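\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{An elementary proof of the convergence rate\\ for the Szeg\H{o} kernel method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pritsker's theorem that the Szeg\H{o} kernel method approximates the conformal mapping of a piecewise analytic Jordan domain with uniform error $O(n^{-\lambda/(4-2\lambda)})$, where $\lambda\pi$ is the least exterior angle. The known proof builds auxiliary polynomials from Dzjadyk kernels and relies on Lehman's expansions at the corners. We use neither tool, and construct no auxiliary polynomials. Instead, the maximum principle is applied to the Cauchy integral of the remainder of the kernel series, and the rate is read off from a Gamma integral.

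\medskip\noindent
{\bf Keywords.} Szeg\H{o} kernel, conformal mapping, corners, Cauchy integral.

\medskip\noindent
{\bf 2020 MSC.} Primary 30C40, 30E10; Secondary 30C30, 41A25.
\end{abstract}

\section{The Szeg\H{o} kernel method and its rate of convergence in domains with corners}

Let $G$ be the interior of a piecewise analytic Jordan curve $L$ of length $l$. Thus $L$ consists of finitely many arcs $L_j=\tau_j([0,1])$, joined at their endpoints, and each $\tau_j$ is analytic and one-to-one near $[0,1]$. Given $\zeta\in G$, let $\varphi$ map $G$ conformally onto the unit disk, with $\varphi(\zeta)=0$ and $\varphi'(\zeta)>0$. The Szeg\H{o} kernel method recovers $\varphi$ from the polynomials orthogonal on $L$. Error bounds for smooth curves go back to Rosenbloom and Warschawski (see Gaier \cite[pp.~130--131]{Ga}), and corners were first treated by Pritsker \cite{Pr1}. Our purpose is to prove his main theorem using only textbook function theory.

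Put
\[
(f,g):=\frac1l\int_L f(z)\overline{g(z)}\,|dz|,\qquad \|f\|_2:=(f,f)^{1/2},
\]
and let $p_0=1,p_1,p_2,\ldots$ be the orthonormal polynomials, $\deg p_k=k$. By Szeg\H{o}'s classical formula (\cite[Chap.~XVI]{Sz}, \cite[Chap.~4]{SL}),
\begin{equation}\label{1.1}
K(z,\zeta):=\sum_{k=0}^\infty \overline{p_k(\zeta)}\,p_k(z)
=\frac{l}{2\pi}\sqrt{\varphi'(z)\varphi'(\zeta)},
\end{equation}
where the series converges in the norm $\|\cdot\|_2$ and locally uniformly in $G$. Write $K_n(z,\zeta)$ for the sum over $k\le n$. We usually drop the arguments, and regard $K$ and $K_n$ as functions of $z$. Since $K(\zeta,\zeta)=\|K\|_2^2$, we have the first of the formulas
\begin{equation}\label{1.2}
\varphi(z)=\frac{2\pi}{l}\int_\zeta^z\frac{K(t,\zeta)^2}{\|K\|_2^2}\,dt,
\qquad
J_{2n+1}(z):=\frac{2\pi}{l}\int_\zeta^z\frac{K_n(t,\zeta)^2}{\|K_n\|_2^2}\,dt,
\end{equation}
and the second one defines the approximating polynomials of \cite{Pr1}.

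The error in the uniform norm $\|\cdot\|_\infty$ on $\overline G$ is controlled by the remainder of the series \eqref{1.1}. Inequalities of this type originate with Warschawski (see \cite[pp.~130--131]{Ga}). The following one appears in \cite{Pr1} with the constant $8\pi$.

\begin{theorem}\label{thm1.1}
For every $\zeta\in G$ and $n\ge0$,
\[
\|\varphi-J_{2n+1}\|_\infty\le 2\pi\,\|K-K_n\|_2 .
\]
\end{theorem}

The real task is to estimate this remainder.

\begin{theorem}\label{thm1.2}
Let $\lambda\pi$, $0<\lambda<2$, be the least of the exterior angles of $L$ at its junction points, and let $F\subset G$ be compact. There is a constant $C(G,F)$ such that
\[
\|K-K_n\|_2\le C(G,F)\,n^{-\frac{\lambda}{4-2\lambda}},\qquad \zeta\in F,\quad n\ge1 .
\]
\end{theorem}

Together, the two statements yield the main theorem \cite[Theorem~1.3]{Pr1}.

\begin{theorem}[Pritsker]\label{thm1.3}
Under the assumptions of Theorem \ref{thm1.2},
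\[
\|\varphi-J_{2n+1}\|_\infty\le 2\pi\,C(G,F)\,n^{-\frac{\lambda}{4-2\lambda}},
\qquad \zeta\in F,\quad n\ge1 .
\]
\end{theorem}

Theorem \ref{thm1.2} is also due to Pritsker. The only earlier proof known to us is that of \cite{Pr1}, which adapts a method of Andrievskii and Gaier \cite{AG} and is extended to other norms in \cite{Pr2}. It represents $\sqrt{\varphi'}$ as a Cauchy integral over a contour around $L$, and cuts the contour at a level curve depending on $n$. The pieces near the corners are shown to be small. The others are approximated by Dzjadyk's polynomial kernels, by means of \cite[Lemma~5]{AG}. Both parts lead to double integrals, which are estimated case by case, and Lehman's expansions \cite{Le} are used for the interior and the exterior mappings.

We keep the contour of \cite{AG,Pr1}, but do not cut it at a level curve. The polynomial kernels and the double integral estimates are all replaced by Theorem \ref{thm2.1} below, a consequence of the maximum principle and Koebe's one-quarter theorem. Lehman's expansions are replaced by the familiar device of comparison with a sector.

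The hypothesis on $\lambda$ allows some exterior angles to equal $2\pi$, although the proof in \cite{Pr1} is written for angles less than $2\pi$. We cover such outward cusps at the end, by narrowing the contour as in Andrievskii and Pritsker \cite{AP} and in \cite{Pr2}.

\section{Orthogonality and the decay of Cauchy integrals}

Let $\Phi$ be a conformal mapping of $\Omega:=\overline\C\setminus\overline G$ onto $\{|w|>1\}$ with $\Phi(\infty)=\infty$, and set $d(t):=\operatorname{dist}(t,L)$. For $r\in L^2(L)$, consider
\begin{equation}\label{2.1}
H(t):=\frac1l\int_L\frac{\overline{r(z)}}{t-z}\,|dz|,\qquad t\in\Omega .
\end{equation}
The Cauchy--Schwarz inequality bounds $|H(t)|^2$ by a multiple of $\|r\|_2^2/d(t)$. Orthogonality to polynomials improves this bound by a geometric factor, all the way up to the boundary.

\begin{theorem}\label{thm2.1}
If $r$ is orthogonal to all polynomials of degree at most $n$, then
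\begin{equation}\label{2.2}
|H(t)|^2\le \frac{C(G)\,\|r\|_2^2}{d(t)\,|\Phi(t)|^{n}},\qquad t\in\Omega\setminus\{\infty\}.
\end{equation}
\end{theorem}

We shall apply this to $r=K-K_n$. Estimating a best approximation through the Cauchy transform of an annihilating measure is a known idea: it underlies the duality proof of the Bernstein--Walsh theorem, see Levenberg \cite[Sect.~4]{Lv}. That theorem concerns functions analytic on $\overline G$ and geometric rates. The point of \eqref{2.2} is that it loses no power of $n$ or of $d(t)$, so that it can be integrated along a contour passing through the corners.

\section{Proofs}

{\bf Proof of Theorem \ref{thm1.1}.} Let $\theta$ be the angle between the unit vectors $u:=K/\|K\|_2$ and $u_n:=K_n/\|K_n\|_2$. Since $K_n$ is an orthogonal projection of $K$, and $\|K\|_2\ge|p_0|=1$, we have
\[
(u,u_n)=\cos\theta,\qquad \sin\theta=\|K-K_n\|_2/\|K\|_2\le\|K-K_n\|_2 .
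\]
The function $h:=\varphi-J_{2n+1}$ is continuous on $\overline G$, and analytic there except at the junction points. By \eqref{1.2}, the closed curve $h(L)$ has length
\[
\frac{2\pi}{l}\int_L|u^2-u_n^2|\,|dz|\le2\pi\,\|u-u_n\|_2\,\|u+u_n\|_2=4\pi\sin\theta ,
\]
so its diameter is at most $2\pi\sin\theta$. The maximum principle, applied in each variable, gives $|h(z)-h(t)|\le2\pi\sin\theta$ for all $z,t\in\overline G$. Take $t=\zeta$, where $h$ vanishes. \db

\noindent{\bf Proof of Theorem \ref{thm2.1}.} Let $\tau_j(x_0)$ be a point of $L_j$ nearest to $t$. For $0\le x\le1$, the distance $|t-\tau_j(x)|$ is at least $d(t)$ and at least $\frac12|\tau_j(x)-\tau_j(x_0)|$. It is therefore at least a constant times $d(t)+|x-x_0|$, and integration gives
\begin{equation}\label{3.1}
\frac1l\int_L\frac{|dz|}{|t-z|^2}\le\frac{A}{d(t)},\qquad A=A(G).
\end{equation}
Koebe's one-quarter theorem, applied to $\Phi$ in the disk of radius $d(t)$ about $t$, and to $\Phi^{-1}$ in the disk of radius $|\Phi(t)|-1$ about $\Phi(t)$, shows that
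\begin{equation}\label{3.2}
\tfrac14\,(|\Phi(t)|-1)\le d(t)\,|\Phi'(t)|\le4\,(|\Phi(t)|-1).
\end{equation}
We may assume that $\|r\|_2=1$. Then $|H|^2\le A/d$ by \eqref{3.1}, and hence $|H^2/\Phi'|\le 4A/(|\Phi|-1)$.

Expanding $1/(t-z)$ in powers of $z/t$ and using orthogonality, we find that $H(t)=O(t^{-n-2})$ at infinity. Thus $\Phi^{2n+1}H^2/\Phi'$ is analytic in $\Omega$, including $\infty$. Fix $t$ and write $|\Phi(t)|=R^2$, $R>1$. The maximum principle in $\{|\Phi|\ge R\}$ gives
\[
R^{4n+2}\,\frac{|H(t)|^2}{|\Phi'(t)|}\le R^{2n+1}\,\frac{4A}{R-1}.
\]
Since $|\Phi'(t)|\le4(R^2-1)/d(t)\le 8R(R-1)/d(t)$ by \eqref{3.2}, we obtain $|H(t)|^2\le32A\,R^{-2n}/d(t)$. This is \eqref{2.2}. \db

\noindent{\bf Proof of Theorem \ref{thm1.2}.} The positive constants $c,C$, and the neighborhoods implied by the word ``near'', depend only on $G$ and $F$. Until the last step, we assume that all exterior angles are less than $2\pi$.

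\medskip\noindent{\it The contour.} Orient each $\tau_j$ so that the upper side of $[0,1]$ corresponds to $\Omega$, and enlarge $G$ by thin lenses around the arcs:
\begin{equation}\label{3.3}
G_\eta:=G\cup\bigcup_j\tau_j\bigl(\{x+iy:\ 0<x<1,\ |y|<\eta\,x(1-x)\}\bigr).
\end{equation}
All interior and exterior angles of $L$ are positive. Hence we can fix $\eta>0$ so small that the closed lenses of $G_{2\eta}$ miss $F$, and meet each other only at the junction points, at positive angles. Their lower halves lie in $G$ and their upper halves in $\Omega$. Schwarz reflection continues $\varphi$ to the Jordan domain $G_{2\eta}$, with $\varphi'\ne0$, and with $\log|\varphi|$ taking opposite values at the symmetric points $\tau_j(x\pm iy)$. The continuation is bounded uniformly for $\zeta\in F$, because the lenses stay away from $F$. By \eqref{1.1}, $K$ also continues to $G_{2\eta}$, and $|K|\le C|\varphi'|^{1/2}$ there.

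Let $\Gamma:=\partial G_\eta$. The curves $L$, $\Gamma$ and $\partial G_{2\eta}$ leave a junction point $v$ along six smooth arcs with distinct directions. Therefore, near $v$,
\begin{equation}\label{3.4}
d(t)\ge c\,|t-v|\quad(t\in\Gamma),\qquad
\operatorname{dist}(z,\partial G_{2\eta})\ge c\,|z-v|\quad(z\in\overline{G_\eta}).
\end{equation}

\medskip\noindent{\it Comparison with a sector.} Let $\mu\pi$ be the exterior angle at $v$, and put $a:=1/(2-\mu)$. We claim that, in a punctured neighborhood of $v$,
\begin{align}
|\varphi'(z)|&\le C\,|z-v|^{a-1},\qquad z\in\overline{G_\eta},\label{3.5}\\
\log|\Phi(t)|&\ge c\,|t-v|^{1/\mu},\qquad\ \ t\in\Gamma.\label{3.6}
\end{align}
Note that $1/(\tau_j(x)-\tau_j(0))=1/(\tau_j'(0)x)+O(1)$, and similarly at $x=1$. So the inversion $1/(z-v)$ takes $L$ to a curve lying within a bounded distance of two rays from the origin. These rays bound a sector of opening $\mu\pi$, which corresponds to the exterior angle. Shift this sector into itself along its bisector. After a long enough shift it misses the origin and the image of $L$, and hence lies in the image of $\Omega\setminus\{\infty\}$. Thus, in a suitable coordinate $w=e^{i\beta}/(z-v)+w_0$,
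\[
\{|\arg w|<\mu\pi/2\}\subset w(\Omega\setminus\{\infty\}),\qquad
w(G)\subset\{|\arg(-w)|<(2-\mu)\pi/2\}.
\]

By the second inclusion, $W:=(-w)^{-a}$ has positive real part in $G$. Also, $|W|\ge c$ on $F$. Schwarz's lemma now gives, for $z\in G$ near $v$,
\[
1>|\varphi(z)|\ge\left|\frac{W(z)-W(\zeta)}{W(z)+\overline{W(\zeta)}}\right|\ge1-C\,|z-v|^{a}.
\]
Symmetric points have comparable distances to $v$, so the harmonic function $\log|\varphi|$ is $O(|z-v|^a)$ in $G_{2\eta}$ near $v$. Its gradient has modulus $|\varphi'/\varphi|$. The gradient estimate in the disk of radius $c|z-v|$ about $z$, provided by \eqref{3.4}, proves \eqref{3.5}.

By the first inclusion, $\log|\Phi|$ is a positive harmonic function of $\omega:=w^{-1/\mu}$ in the half-plane $\operatorname{Re}\omega>0$. Harnack's inequality gives $\log|\Phi|\ge c\operatorname{Re}\omega$ for $|\omega|\le1$. As $t\to v$ along either arc of $\Gamma$, $\arg w$ tends to a limit strictly between $-\mu\pi/2$ and $\mu\pi/2$. Hence $\operatorname{Re}\omega\ge c|\omega|$ on $\Gamma$ near $v$, which proves \eqref{3.6}.

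\medskip\noindent{\it The rate.} Consider
\[
I_n:=\int_\Gamma\left(\frac{|\varphi'(t)|}{d(t)\,|\Phi(t)|^n}\right)^{1/2}|dt|,\qquad n\ge0 .
\]
Away from the junction points, the integrand is at most $Ce^{-cn}$. On an arc of $\Gamma$ near $v$, put $s:=|t-v|$. Then $|dt|\le C\,ds$, and by \eqref{3.4}--\eqref{3.6} the integrand is at most $Cs^{a/2-1}\exp(-cns^{1/\mu})$. In particular, $I_0<\infty$. For $n\ge1$, the substitution $s=n^{-\mu}\sigma$ gives
\[
\int_0^\infty s^{a/2-1}\exp(-cns^{1/\mu})\,ds=C\,n^{-\mu a/2}=C\,n^{-\frac{\mu}{4-2\mu}} .
\]
Since $\mu\ge\lambda$, it follows that
\begin{equation}\label{3.7}
I_n\le C\,n^{-\frac{\lambda}{4-2\lambda}},\qquad n\ge1 .
\end{equation}

Now let $r:=K-K_n$, which is orthogonal to the polynomials of degree at most $n$, and define $H$ by \eqref{2.1}. By \eqref{3.5}, $K=O(|z-v|^{-1/2})$ in $\overline{G_\eta}$ near each $v$. Cauchy's formula for $K$ over $\Gamma$ therefore holds in $G_\eta$, and in particular on $L$ outside the junction points. Consequently,
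\[
\|r\|_2^2=(K,r)=\frac1{2\pi i}\int_\Gamma K(t,\zeta)\,H(t)\,dt\le C\,\|r\|_2\,I_n ,
\]
by Theorem \ref{thm2.1}. The change in the order of integration is justified by \eqref{3.1}, the Cauchy--Schwarz inequality and $I_0<\infty$. Thus $\|r\|_2\le CI_n$, and \eqref{3.7} proves the theorem for curves without cusps.

\medskip\noindent{\it Outward cusps.} Suppose that the exterior angle is $2\pi$ at some junction point, say $v=\tau_j(0)$. In the coordinate $x+iy=\tau_j^{-1}(z)$, the domain $G$ is given near $v$ by $x>0$, $-g(x)<y<0$. Here $g$ is real analytic at $0$ and not identically zero, so $g(x)=bx^k+\cdots$ with $b>0$ and $k\ge2$. In the two lenses of \eqref{3.3} that end at $v$, replace the factor $x$ or $1-x$ vanishing at $v$ by its $k$th power. In our coordinate, these lenses are bounded near $v$ by graphs
\[
y=\pm(\eta+o(1))\,x^k\qquad\text{and}\qquad y=(-b\pm b'\eta+o(1))\,x^k ,
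\]
where $b'>0$ does not depend on $\eta$. For small $\eta$ the lenses are disjoint, $\varphi$ continues as before, and \eqref{3.4} holds with $|t-v|^k$ and $|z-v|^k$ on the right.

The two rays in the sector comparison now coincide, so both inclusions can be arranged with any $\mu<2$. The proof of \eqref{3.5}, with disks of radius $c|z-v|^k$, gives $|\varphi'(z)|\le C|z-v|^{a-k}$, where $a$ may be fixed as large as we please. Next, $\tau_j$ maps a small upper half-disk centered at $0$ into $\Omega$. Harnack's inequality in disks of a fixed radius tangent to the real axis shows that $\log|\Phi(\tau_j(x+iy))|\ge cy$ for small $x,y>0$. The same applies to the other arc at $v$, so $\log|\Phi(t)|\ge c|t-v|^k$ on $\Gamma$ near $v$.

If $a\ge2k$, then $K$ and the integrand of $I_0$ are bounded near $v$, on $\overline{G_\eta}$ and $\Gamma$ respectively. The cusp contributes to $I_n$ at most
\[
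C\int_0^\infty s^{a/2-k}\exp(-cns^k)\,ds\le C\,n^{-(a/2-k+1)/k},\qquad n\ge1 .
\]
For large $a$ this is within the bound \eqref{3.7}, and the proof ends as before. \db

\end{document}
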